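\documentclass[11pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bX}{\bar{X}}
\newcommand{\bV}{\bar{V}}
\newcommand{\bP}{\bar{P}}
\newcommand{\oC}{\overline{C}}
\newcommand{\uC}{\underline{C}}

\begin{document}

\title{A short proof of the capacity formula for channels with synchronization errors and inter-symbol interference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A nanopore sequencer reads several bases at once and occasionally skips a reading, so it combines inter-symbol interference (ISI) with synchronization errors. Mao, Diggavi, and Kannan proved that the capacity of a general channel with these two impairments is the limit of its normalized maximum mutual information. We give a short, self-contained proof of their theorem. The decoder applies Shannon's threshold test to every way of cutting the received string into blocks, and a union bound pays for the cuts. Together with Fano's inequality, this shows at once that the limit exists and that it equals the capacity. The proof uses no subadditivity, no estimate of the influence of the initial state, and no information stability. The same random-coding lemma also gives a short proof of their achievable rate for noisy deletion channels.
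\end{abstract}

\section{Introduction}\label{sec:intro}

In nanopore sequencing, a DNA strand moves through a small pore and is identified from the electric current that flows past it. Each current level depends on several consecutive bases, and some levels are missed. The receiver therefore faces ISI and also does not know which input position produced a given observation. Mao, Diggavi, and Kannan \cite{MDK} modeled such devices by a channel in which each input symbol emits a random string, whose law depends on the last $K$ inputs, and only the concatenation of these strings is observed. Their main theorem is a multi-letter formula for the capacity of this channel. The case $K=1$ is Dobrushin's theorem \cite{Dob}.

The proof in \cite{MDK} takes eleven lemmas and an auxiliary theorem. It first shows that the limit in the formula exists, by applying Fekete's lemma to a modified sequence and bounding the effect of the initial state. It then shows that the channel is information stable, by comparing the information densities of three versions of the output. Finally it appeals to the coding theorem for information stable channels.

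Our main contribution is a proof that needs none of these three steps. If the receiver could separate the outputs of successive blocks of $k$ input symbols, Shannon's random-coding argument would apply directly. Since it cannot, we let it try all separations. This multiplies the probability of accepting a wrong codeword by the number of separations, at a cost of $O(\log k)$ bits per block. Hence the capacity is at least the \emph{upper} limit of the normalized maximum mutual information. By Fano's inequality it is at most the \emph{lower} limit, and the theorem follows.

As a second contribution, we obtain the achievable rate of \cite[Theorem~2]{MDK} from the same random-coding lemma, without typical sets.

Capacity theorems for synchronization errors have a long history, surveyed in \cite{CR-survey}. For $K=1$ and bounded output lengths, Ahlswede and Wolfowitz \cite{AW} proved a strong converse and showed how to compute the capacity to any accuracy. Morozov and Duman \cite{MD} organized Dobrushin's argument into reusable propositions and proved information stability for errors driven by a Markov chain. Con and Ribeiro \cite{ConR} proved a theorem that contains the formula of \cite{MDK}. They too begin with a Fekete-type lemma and then adapt Dobrushin's approach, and they recover the ISI model by checking a list of admissibility conditions. For noisy duplication channels with Markov inputs, coding theorems have been derived from equipartition properties \cite{MSV,MV}.

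The ingredients of our proof are known. The threshold test is Shannon's \cite{Sha}. The use of independent blocks, the truncation of the output length, and the binomial count of cuts come from Dobrushin \cite{Dob}. The logarithmic price of block boundaries also appears in the bounds of Fertonani and Duman \cite{FD}. The guard interval that removes ISI between blocks is from \cite{MDK}. Closest to our decoder are those of Venkataramanan, Tatikonda, and Ramchandran \cite{VTR}, which search jointly over codewords and auxiliary error patterns and serve there to explain lower bounds for particular channels. What we add is that such a search, taken over block boundaries, proves the whole capacity formula, including the existence of the limit.

Section~\ref{sec:model} fixes the model and Section~\ref{sec:results} states the results. Section~\ref{sec:capacity} proves the capacity formula. Sections~\ref{sec:rates} and~\ref{sec:upper} treat the achievable rate and the finite-block upper bounds, and are not needed for that proof. Two elementary lemmas are proved in the appendices.

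\section{Model, Notation and Problem formulation}\label{sec:model}

\subsection{Channel model and Notation}

Let $\X$ and $\V$ be finite alphabets and let $K\geq1$. We write $\V^*$ for the set of finite strings over $\V$, including the empty string, $\|v\|$ for the length of $v$, and $\circ$ for concatenation. The logarithm $\log$ has base $2$.

The state space is $\St=\X^{K-1}$. The initial state $S_0$ has an arbitrary fixed law and is independent of the input $X^n\in\X^n$. The state $S_t$ consists of the last $K-1$ symbols of $S_0\circ X^t$. Given $S_0$ and $X^n$, the channel draws independent strings $V_{(1)},\dots,V_{(n)}\in\V^*$, where $V_{(t)}$ has law $p(\,\cdot\mid X_t,S_{t-1})$. The receiver observes
\[
V^{(n)}=V_{(1)}\circ\cdots\circ V_{(n)}.
\]
Our only assumption is that, for some $0<a<\infty$,
\begin{equation}\label{eq:mean}
\sum_{v\in\V^*}\|v\|\,p(v\mid x,s)\leq a\qquad\text{for all }x\in\X,\ s\in\St.
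\end{equation}
This is the channel of \cite[Section~IV]{MDK}. The positive lower bound on the mean length that is also assumed there will not be needed.

\subsection{Capacity and block mutual information}

A code of length $n$ assigns a word of $\X^n$ to each of $M$ equally likely messages and has a decoder defined on $\V^*$. A rate $R\geq0$ is \emph{achievable} if, for every $\epsilon>0$ and all sufficiently large $n$, some code of length $n$ with $\lceil2^{nR}\rceil$ messages has error probability at most $\epsilon$. The \emph{capacity} $C$ is the supremum of the achievable rates. Using maximal error probability instead gives the same $C$, as one sees by discarding the worse half of the messages.

Define
\[
C_n=\frac1n\max_{P_{X^n}}I\big(X^n;V^{(n)}\big),\qquad
J_n=\max_{s\in\St}\,\max_{P_{X^n}}I\big(X^n;V^{(n)}\,\big|\,S_0=s\big),
\]
where the last mutual information refers to the channel started in state $s$. Since $S_0$ is independent of $X^n$, we have $I(X^n;V^{(n)})\leq I(X^n;V^{(n)},S_0)=I(X^n;V^{(n)}\mid S_0)$. Therefore
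\begin{equation}\label{eq:CJ}
C_n\leq J_n/n\leq\log|\X|.
\end{equation}

\section{Main Results}\label{sec:results}

Our principal goal is the following theorem.

\begin{theorem}[{\cite[Theorem~1]{MDK}}]\label{thm:capacity}
For every channel satisfying \eqref{eq:mean}, the sequence $C_n$ converges, and its limit is the capacity $C$.
\end{theorem}

The second result concerns an i.i.d.\ deletion channel followed by a discrete memoryless channel (DMC). Its notation is defined in Section~\ref{sec:rates}.

\begin{theorem}[{\cite[Theorem~2]{MDK}}]\label{thm:rate}
Let $P$ be an irreducible transition matrix on the input alphabet of this cascade. Every nonnegative rate below
\[
\uC(P)=-\frac{1}{\ln2}\inf_{\gamma>0}\big[(1-\theta)\gamma+\theta E(\gamma)\big]-\theta H(\Z|\V)
\]
is achievable, with codewords that use only transitions allowed by $P$. In particular, the capacity is at least the supremum of $\uC(P)$ over any family of such matrices.
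\end{theorem}

\section{Multi-letter capacity formula}\label{sec:capacity}

We prove the chain of inequalities
\begin{equation}\label{eq:chain}
\limsup_{k\to\infty}C_k\ \leq\ \limsup_{k\to\infty}\frac{J_k}{k}\ \leq\ C\ \leq\ \liminf_{n\to\infty}C_n,
\end{equation}
which contains Theorem~\ref{thm:capacity}. The first inequality is \eqref{eq:CJ}. The second is proved in Section~\ref{subsec:direct} and the third in Section~\ref{subsec:converse}.

We use the usual random-coding bound, whose proof is recalled in Appendix~\ref{app:coding}. It holds for any rule that says when an input word \emph{matches} a received string.

\begin{lemma}\label{lem:coding}
Let $X^n$ be a random input and let $V^{(n)}$ be its output. Suppose that
\[
\Pr\big(X^n\text{ does not match }V^{(n)}\big)\leq\alpha,\qquad
\Pr\big(X^n\text{ matches }v\big)\leq\beta\quad\text{for each fixed }v\in\V^*.
\]
Then for every $M$ there is a code with $M$ messages and error probability at most $\alpha+(M-1)\beta$, whose codewords lie in the support of $X^n$.
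\end{lemma}

\subsection{Achievability}\label{subsec:direct}

Fix $0<R<\limsup_k J_k/k$ and $0<\epsilon<1$. (If there is no such $R$, there is nothing to prove.) For $k\geq1$ put
\[
h=k+K-1,\qquad c_k=2\log\big(e(1+ah/\epsilon)\big).
\]
Since $h/k\to1$ and $c_k/k\to0$, we can fix a $k$ with
\begin{equation}\label{eq:k}
J_k\geq hR+c_k+2.
\end{equation}
Let the state $s$ and the law $\mu$ on $\X^k$ attain $J_k$. Let $W(v\mid x)$ be the probability that $x\in\X^k$ produces the output $v$ when the channel starts in state $s$. Set
\[
Q(v)=\sum_x\mu(x)W(v\mid x),\qquad r(x,v)=\frac{W(v\mid x)}{Q(v)},
\]
with $r(x,v)=0$ if $Q(v)=0$. If $(\bX,\bV)$ has law $\mu(x)W(v\mid x)$, then
\begin{equation}\label{eq:r}
\E\log r(\bX,\bV)=J_k,\qquad\quad \E\,r(\bX,v)\leq1\quad\text{for each fixed }v.
\end{equation}
The variable $\log r(\bX,\bV)$ is integrable. Indeed, it is the difference of the nonnegative variables $-\log\mu(\bX)$ and $-\log P_{\bX|\bV}(\bX\mid\bV)$, each of mean at most $k\log|\X|$.

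\emph{The input.} Let $n\geq h$ and $g=\lfloor n/h\rfloor$, so that $n\leq(g+1)h\leq2gh$. Draw $\bX_1,\dots,\bX_g$ independently from $\mu$ and put
\[
X^n=s\circ\bX_1\circ s\circ\bX_2\circ\cdots\circ s\circ\bX_g\circ(\text{fixed padding of length }n-gh).
\]
The output has the form
\begin{equation}\label{eq:truecut}
V^{(n)}=U_0\circ\bV_1\circ U_1\circ\bV_2\circ\cdots\circ U_{g-1}\circ\bV_g\circ U_g,
\end{equation}
where $\bV_i$ is emitted by $\bX_i$, and the $U_i$ are emitted by the copies of $s$ and by the padding. Whatever $S_0$ is, each $\bX_i$ finds the channel in state $s$. Hence the pairs $(\bX_i,\bV_i)$ are i.i.d.\ with law $\mu(x)W(v\mid x)$.

\emph{The test.} A \emph{cut} of a string $v$ is a tuple $(u_0,v_1,u_1,\dots,v_g,u_g)$ of $2g+1$ possibly empty strings with concatenation $v$. An input word with blocks $x_1,\dots,x_g\in\X^k$ \emph{matches} $v$ if $\|v\|\leq an/\epsilon$ and some cut of $v$ satisfies
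\begin{equation}\label{eq:test}
\prod_{i=1}^g r(x_i,v_i)\geq2^{g(J_k-1)}.
\end{equation}

\emph{The input matches its own output.} By \eqref{eq:mean} and Markov's inequality, $\|V^{(n)}\|>an/\epsilon$ has probability at most $\epsilon$. By \eqref{eq:r} and the weak law of large numbers, the cut \eqref{eq:truecut} satisfies \eqref{eq:test} with probability tending to $1$ as $n\to\infty$. So we may take $\alpha=\epsilon+o(1)$.

\emph{The input rarely matches a fixed string.} Fix $v$ of length $\ell\leq an/\epsilon$; longer strings are never matched. Since $\ell/(2g)\leq ah/\epsilon$, the number of cuts of $v$ is
\[
\binom{\ell+2g}{2g}\leq\left(\frac{e(\ell+2g)}{2g}\right)^{2g}\leq2^{gc_k}.
\]
For each cut, $\E\prod_i r(\bX_i,v_i)\leq1$ by \eqref{eq:r} and independence. By Markov's inequality, that cut satisfies \eqref{eq:test} with probability at most $2^{-g(J_k-1)}$. The union bound and \eqref{eq:k} give
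\[
\Pr(X^n\text{ matches }v)\leq2^{g(c_k-J_k+1)}\leq2^{-g(hR+1)}=:\beta.
\]

Apply Lemma~\ref{lem:coding} with $M=\lceil2^{nR}\rceil$, so that $M-1\leq2^{(g+1)hR}$. The resulting code has error probability at most
\[
\epsilon+o(1)+2^{hR-g},
\]
which is below $2\epsilon$ for all large $n$. As $\epsilon$ was arbitrary, $R$ is achievable. This proves the second inequality in \eqref{eq:chain}.

\subsection{Converse}\label{subsec:converse}

Let $R$ be achievable and let $0<\epsilon<1$. For all large $n$ there is a code with $M\geq2^{nR}$ messages and error probability at most $\epsilon$. If $X^n$ is the codeword of a uniform message, Fano's inequality and data processing give
\[
(1-\epsilon)nR\leq(1-\epsilon)\log M\leq1+I\big(X^n;V^{(n)}\big)\leq1+nC_n.
\]
Dividing by $n$, letting $n\to\infty$, and then letting $\epsilon\to0$, we get $R\leq\liminf_nC_n$. This completes the proof of \eqref{eq:chain} and of Theorem~\ref{thm:capacity}. \hfill\IEEEQED

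\section{Achievable Rates}\label{sec:rates}

Consider a finite input alphabet $\Y$. Each input symbol independently survives with probability $\theta\in(0,1]$, and the survivors pass through a DMC with finite output alphabet $\V$. Let $\{Y_t\}_{t\geq1}$ be the stationary Markov chain with irreducible transition matrix $P$ and stationary law $\pi$. When this whole chain is transmitted, let $\{Z_j\}$ be the survivors and $\{V_j\}$ the DMC outputs.

The gaps between survivors are i.i.d.\ geometric and independent of $\{Y_t\}$. Hence $\{Z_j\}$ is a stationary Markov chain with stationary law $\pi$ and transition matrix
\[
\bP=\sum_{t\geq1}\theta(1-\theta)^{t-1}P^t,
\]
which is irreducible because $\bP\geq\theta P$ entrywise. Then $\{(Z_j,V_j)\}$ is a stationary Markov chain, irreducible on its support. So it is ergodic, and so is $\{V_j\}$. We write $H(\Z|\V)$ for the entropy rate of $\{(Z_j,V_j)\}$ minus that of $\{V_j\}$.

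For $u,w\in\Y$, let $\tilde P_w$ be $P$ without row and column $w$. Let $\tilde p_{uw}$ be row $u$ of $P$ and $\tilde q_w$ be column $w$ of $P$, each without its entry $w$. For $\gamma>0$ define
\[
E_{uw}(\gamma)=\ln\big[P_{uw}+\tilde p_{uw}(e^\gamma I-\tilde P_w)^{-1}\tilde q_w\big],\qquad
E(\gamma)=\sum_{u,w}\pi_u\bP_{uw}E_{uw}(\gamma).
\]
The next estimate is that of \cite{MDK}, which extends one of Diggavi and Grossglauser \cite{DG}. We prove it in Appendix~\ref{app:subseq}.

\begin{lemma}\label{lem:subseq}
For $\gamma>0$, the probability that a given $z\in\Y^m$ is a subsequence of $Y^n$ is at most
\[
B(z)=\exp\Big[(n-m)\gamma+\sum_{j=2}^mE_{z_{j-1}z_j}(\gamma)\Big].
\]
\end{lemma}

We also use two standard facts about a stationary ergodic process $\{A_j\}$ on a finite alphabet. By the ergodic theorem, the empirical frequencies of consecutive pairs converge almost surely to their probabilities. By the Shannon--McMillan--Breiman theorem \cite[Theorem~16.8.1]{CT}, $-\frac1m\log P_{A^m}(A^m)$ converges almost surely to the entropy rate.

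\begin{IEEEproof}[Proof of Theorem~\ref{thm:rate}]
Given $0\leq R<\uC(P)$, choose $\gamma>0$ and $R'$ with
\[
R<R'<R_\gamma:=-\frac{(1-\theta)\gamma+\theta E(\gamma)}{\ln2}-\theta H(\Z|\V).
\]
For large $n$ put $m=\lfloor\theta n-n^{2/3}\rfloor$. Let $q(z\mid v^m)=\Pr(Z^m=z\mid V^m=v^m)$, taken to be $0$ if the condition has probability $0$. Say that $y\in\Y^n$ \emph{matches} $v$ if $\|v\|\geq m$ and $y$ has a subsequence $z\in\Y^m$ with
\begin{equation}\label{eq:test2}
q(z\mid v^m)\geq2^{nR'}B(z),
\end{equation}
where $v^m$ denotes the first $m$ symbols of $v$.

By Chebyshev's inequality, at least $m$ symbols of $Y^n$ survive with probability tending to $1$. In that event, $Z^m$ is a subsequence of $Y^n$ and the received string begins with $V^m$. Since $m/n\to\theta$, the two facts above give
\[
\frac1n\log\frac{q(Z^m\mid V^m)}{B(Z^m)}\to R_\gamma>R'\qquad\text{almost surely}.
\]
So $Y^n$ matches its own output with probability $1-o(1)$. On the other hand, for fixed $v$ with $\|v\|\geq m$, Lemma~\ref{lem:subseq} gives
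\[
\Pr(Y^n\text{ matches }v)\leq\sum_{z\text{ satisfying \eqref{eq:test2}}}B(z)\leq2^{-nR'}\sum_zq(z\mid v^m)\leq2^{-nR'}.
\]
By Lemma~\ref{lem:coding}, there is a code with $\lceil2^{nR}\rceil$ messages, codewords in the support of $Y^n$, and error probability at most $o(1)+2^{n(R-R')}\to0$.
\end{IEEEproof}

\section{Capacity upper bounds}\label{sec:upper}

We return to the channel of Section~\ref{sec:model}. The subadditivity argument of \cite{MDK} has a by-product, a sequence of finite-block upper bounds on $C$. These bounds also follow quickly from \eqref{eq:chain}.

\begin{corollary}[{\cite[Theorem~3]{MDK}}]
Let $\oC_k=(J_k+\log|\St|)/k$. Then $C=\lim_k\oC_k=\inf_k\oC_k$.
\end{corollary}

\begin{IEEEproof}
By \eqref{eq:CJ} and \eqref{eq:chain}, $J_k/k\to C$, and so $\oC_k\to C$. Now split an arbitrary input $X^{gk}$ into $g$ consecutive blocks $\bX_i$ of length $k$, with outputs $\bV_i$, and put $A_i=(S_{(i-1)k},\bX_i)$. The channel from $A^g$ to $\bV^g$ is memoryless, so
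\[
I\big(X^{gk};V^{(gk)}\big)\leq I(A^g;\bV^g)\leq\sum_{i=1}^gI(A_i;\bV_i)\leq g\big(\log|\St|+J_k\big).
\]
Thus $C_{gk}\leq\oC_k$, and letting $g\to\infty$ gives $C\leq\oC_k$.
\end{IEEEproof}

\section{Discussion}

Three features keep the proof of Theorem~\ref{thm:capacity} short. First, one good block length $k$ yields good codes at \emph{every} large length $n$, so the convergence of $C_n$ needs no separate argument. Second, the guard word is placed before each block and its output is ignored. The blocks are then exactly i.i.d., and different initial states never have to be compared. Third, the test \eqref{eq:test} involves only the block channel $W$. The information density of the concatenated output, whose control occupies much of the earlier proof, never appears.

The codes obtained here are random, and we make no claim about efficient decoding. We also do not address whether stationary or Markov inputs approach the capacity, for which see \cite{ConR}.

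\appendices

\section{Proof for Section~\ref{sec:capacity}}\label{app:coding}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:coding}]
Draw $M$ codewords as independent copies of $X^n$. The decoder outputs a message if its codeword is the only one of the $M$ that matches the received string, and otherwise outputs an arbitrary message. The transmitted codeword fails to match with probability at most $\alpha$. Each other codeword is independent of the received string, so it matches with probability at most $\beta$. The error probability averaged over codebooks is thus at most $\alpha+(M-1)\beta$, and some codebook does at least as well as the average.
\end{IEEEproof}

\section{Proof for Section~\ref{sec:rates}}\label{app:subseq}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:subseq}]
Let $N_{uw}\geq1$ be the number of steps that the chain started at $u$ takes to next visit $w$. It is almost surely finite by irreducibility. It equals $1$ with probability $P_{uw}$, and equals $t+2$ with probability $\tilde p_{uw}\tilde P_w^{\,t}\tilde q_w$ for $t\geq0$. Since $\tilde P_w$ is substochastic and $\gamma>0$, we may sum the geometric series to get
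\[
\E\,e^{-\gamma N_{uw}}=e^{-\gamma}P_{uw}+e^{-2\gamma}\tilde p_{uw}(I-e^{-\gamma}\tilde P_w)^{-1}\tilde q_w=e^{-\gamma+E_{uw}(\gamma)}.
\]
Put $\tau_0=0$ and $\tau_j=\min\{t>\tau_{j-1}:Y_t=z_j\}$. Then $z$ is a subsequence of $Y^n$ exactly when $\tau_m\leq n$. By the strong Markov property, the increments $\tau_j-\tau_{j-1}$ are independent, and for $j\geq2$ the $j$th increment is distributed as $N_{z_{j-1}z_j}$. As $\tau_1\geq1$, Markov's inequality gives
\[
\Pr(\tau_m\leq n)\leq e^{\gamma n}\,\E\,e^{-\gamma\tau_m}\leq e^{\gamma n}e^{-\gamma}\prod_{j=2}^me^{-\gamma+E_{z_{j-1}z_j}(\gamma)}=B(z).
\]
\end{IEEEproof}

\end{document}
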